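\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notes}{Notes}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\begin{document}

\title{Asymptotically Conical Associative 3-folds\\ via a Cubic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
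\noindent We give a short proof of Lotay's theorems that the moduli space of asymptotically conical associative 3-folds in $\R^7$ with generic rate $\lambda<1$ is locally the zero set of a smooth map in finite dimensions, and that its expected dimension is given by the spectrum of an operator on the link. We write the deformation map as the diagonal of a symmetric trilinear map, which makes the nonlinear estimates immediate. The linear theory is deduced from one proposition, proved by separating variables.
\end{abstract}

\section{Introduction}\label{s1}

Associative 3-folds, introduced by Harvey and Lawson \cite{HL}, are the submanifolds of $\R^7$ calibrated by the $\mathrm G_2$ 3-form. McLean \cite[\S5]{McLean} showed that deformations of a compact associative 3-fold in a $\mathrm G_2$ manifold are governed by a Dirac operator of index zero. Lotay \cite{Lotay} treated \emph{asymptotically conical} (AC) associative 3-folds in $\R^7$, for which the index depends on the cone and on the rate of convergence to it. Related theories have since been developed by Bera for conically singular and asymptotically cylindrical associatives \cite{Bera1,Bera2}, and by Englebert for Cayley submanifolds with conical ends \cite{Eng}. All of these work in the analytic framework of Lockhart and McOwen \cite{LMc}.

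Our purpose is to give a simpler proof of the two main results of \cite{Lotay}. The first describes the moduli space.

\begin{thm}\label{thm1}
Let $N\subseteq\R^7$ be an associative 3-fold which is AC with generic rate $\lambda<1$ to a cone $C$ with link $\Sigma\subseteq\mathcal S^6$. The kernel $\cI$ and cokernel $\cO$ of the Dirac operator of $N$ at rate $\lambda$ are finite-dimensional. There is a smooth map $\pi$ from an open neighbourhood of\/ $0$ in $\cI$ to $\cO$, with $\pi(0)=0$, such that $\pi^{-1}(0)$ is homeomorphic to a neighbourhood of $N$ in the moduli space $\cM(N,\lambda)$ of Definition \ref{moduli}. In particular, $\cM(N,\lambda)$ is a smooth manifold near $N$ if $\pi$ vanishes.
\end{thm}

The second computes the expected dimension $\dim\cI-\dim\cO$.

\begin{thm}\label{thm2}
There is a first-order elliptic operator $\bar\partial_\Sigma$ on the normal bundle of\/ $\Sigma$ in $\mathcal S^6$ such that, with $\dd(\mu)=\dim\Ker\big(\bar\partial_\Sigma-(\mu+1)\id\big)$,
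\begin{equation}\label{formula}
\dim\cI-\dim\cO=
\begin{cases}
\phantom{-}\frac12\dd(-1)+\sum_{\mu\in(-1,\lambda)}\dd(\mu)&\text{if }\lambda>-1,\\[4pt]
-\frac12\dd(-1)-\sum_{\mu\in(\lambda,-1)}\dd(\mu)&\text{if }\lambda\le-1.
\end{cases}
\end{equation}
This is at most $-\frac12\dd(-1)$ when $\lambda\le-1$, and is strictly negative when $\lambda<-2$.
\end{thm}

\begin{remarks}
(a) As in \cite{Lotay}, $\lambda$ is \emph{generic} if $\dd(\lambda)=0$. This excludes a discrete set of rates.

(b) The proof in \cite{Lotay} uses twisted spinors, quadratic estimates obtained by the method of \cite{Lotay1}, weighted Schauder theory, and the Fredholm and index theorems of \cite{LMc}. It also needs an anticommutation relation on $\Sigma$, derived from Bryant's structure equations, and an argument excluding logarithmic terms. We use none of these. Besides basic functional analysis, our analytic inputs are interior elliptic estimates and the spectral theorem on $\Sigma$.
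\end{remarks}

We keep the usual plan of writing deformations as graphs and applying the Inverse Function Theorem. The savings come from two sources.

First, we deform $N$ along a bundle which is exactly conical at infinity, and divide the associative equation by a volume form which is exactly cylindrical. The equation becomes $T(x+v,x+v,x+v)=0$, where $x$ is the inclusion of $N$ and $T$ is a symmetric trilinear map with translation invariant coefficients on the end. Smoothness of the deformation map, the quadratic estimate and the comparison with the cone then all say that weights add under multiplication.

Second, Proposition \ref{key} does three jobs. It gives the Fredholm property, the change of index with the rate, and the passage from pointwise to Sobolev decay for the nonlinear equation. The symmetry of the spectrum of $\bar\partial_\Sigma$ comes out as a corollary.

Several ideas are borrowed. The cubic form of the equation for graphs over a plane is in \cite[\S IV.2]{HL}. Defining the deformation map by contracting $*\varphi$ with a test field is as in \cite{Bera1,Bera2}. Separation of variables on a cylindrical end goes back to \cite{APS} and \cite[Chapter 3]{Don}, and is applied to associatives in \cite{Bera2}. Proposition \ref{key} is a first-order version of the asymptotic expansions in \cite{LMc} and \cite[\S4]{KL}. Combining self-adjointness with the change of index is Lotay's idea.

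We recall the geometry in \S\ref{s2} and the function spaces in \S\ref{s3}. The deformation map is constructed in \S\ref{s4} and its linearisation is studied in \S\ref{s5}. The theorems are proved in \S\ref{s6} and illustrated in \S\ref{s7}.

\begin{notes}
Submanifolds are smooth and embedded, but need not be connected. We take $0\in\N$, sum over repeated indices, and write $c$ for positive constants which may change from line to line.
\end{notes}

\section{Asymptotically conical associative submanifolds of $\R^7$}\label{s2}

\begin{dfn}
Writing $dx^{ijk}=dx^i\wedge dx^j\wedge dx^k$ and so on, let
\begin{align*}
\varphi&=dx^{123}+dx^{145}+dx^{167}+dx^{246}-dx^{257}-dx^{347}-dx^{356},\\
\psi=*\varphi&=dx^{4567}+dx^{2367}+dx^{2345}+dx^{1357}-dx^{1346}-dx^{1256}-dx^{1247}.
\end{align*}
Define a cross product and an $\R^7$-valued 3-form $\chi$ by
$$\langle u\times v,w\rangle=\varphi(u,v,w),\qquad\langle\chi(u,v,w),z\rangle=\psi(u,v,w,z).$$
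An oriented 3-plane or 3-fold is \emph{associative} if $\varphi$ restricts to its volume form. By \cite[Corollary IV.1.7]{HL}, this holds for one of the two orientations if and only if $\chi$ restricts to zero.
\end{dfn}

Let $e_1,e_2,e_3$ be an oriented orthonormal basis of an associative plane $P$, let $n\perp P$, and let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Then $e_i\times e_j=e_k$, $e_i\times n\perp P$, $e_i\times(e_i\times n)=-n$, and
\begin{equation}\label{alg}
\chi(e_i,e_j,n)=e_k\times n=e_j\times(e_i\times n)=-e_i\times(e_j\times n).
\end{equation}
Indeed, the stabiliser $\mathrm G_2$ of $\varphi$ acts transitively on such bases \cite[Theorem IV.1.8]{HL}, and for the standard one the identities can be read off from $\varphi$ and $\psi$.

\begin{dfn}\label{AC}
Let $\Sigma\subseteq\mathcal S^6$ be a compact surface, let $\iota(t,\sigma)=e^t\sigma$, and let $C=\iota(\R\times\Sigma)$. The normal space $\nu_\sigma$ to $\Sigma$ in $\mathcal S^6$ is also the normal space to $C$ at $e^t\sigma$. A closed 3-dimensional submanifold $N\subseteq\R^7$ is \emph{AC to $C$ with rate $\lambda<1$} if there are a compact set $K\subseteq N$ and a diffeomorphism $\Psi:(t_0,\infty)\times\Sigma\to N\setminus K$ such that
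$$(\Psi-\iota)(t,\sigma)\in\nu_\sigma,\qquad|\nabla^j(\Psi-\iota)|=O(e^{\lambda t})\quad\text{for all }j\in\N.$$
Derivatives and norms refer to the product metric, and the sets $K\cup\Psi((t_0,s]\times\Sigma)$ are understood to be compact. This is the definition of \cite[\S2]{Lotay} in the coordinate $t=\log r$.
\end{dfn}

From now on $N$ is associative and AC to $C$ with rate $\lambda$, and $x:N\to\R^7$ is the inclusion. The tangent planes of $N$ converge to those of $C$, so $C$ is associative. Since $\varphi$ is exact, $N$ is not compact, so $\Sigma\ne\emptyset$.

We call $N\setminus K$ the \emph{end}, identify it with $(t_0,\infty)\times\Sigma$, and increase $t_0$ when convenient. Extend $t$ smoothly to $N$, with $t\le t_0$ on $K$. Fix a metric on $N$ which is the product metric on the end, and let $\vol$ be its volume form. We write $\vol_N$ for the volume form induced from $\R^7$.

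\section{Weighted Banach spaces}\label{s3}

\begin{dfn}
For vector-valued functions on $N$ or $\R\times\Sigma$, let
$$H^k_\mu=e^{\mu t}H^k,\qquad C^k_\mu=e^{\mu t}C^k,\qquad C^{k,1/2}_\mu=e^{\mu t}C^{k,1/2},\qquad C^\infty_\mu=\textstyle\bigcap_kC^k_\mu,$$
where $H^k$, $C^k$ and $C^{k,1/2}$ are the Sobolev, bounded $C^k$ and H\"older spaces of the cylindrical metric. We give $C^\infty_\mu$ the topology of all the $C^k_\mu$ norms. Sections of a subbundle of $N\times\R^7$ are normed as $\R^7$-valued functions.
\end{dfn}

Thus $x\in C^\infty_1$, and $H^k_\mu$ is the space called $L^2_{k,\mu}$ in \cite{Lotay}. Compactly supported smooth functions are dense in $H^k_\mu$, and $\int\langle\cdot,\cdot\rangle\vol$ identifies the dual of $H^0_\mu$ with $H^0_{-\mu}$.

Outside a compact set, $N$ is covered by the isometric bands $(n,n+2)\times\Sigma$. Applying the Sobolev inequalities on each band and summing gives the following.

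\begin{lem}\label{sob}
Let $\mu<\mu'$. On $N$:
\begin{itemize}
\item[\rm(i)] there are continuous inclusions $H^k_\mu\subseteq H^k_{\mu'}$, $C^k_\mu\subseteq H^k_{\mu'}$ and $H^{k+2}_\mu\subseteq C^{k,1/2}_\mu$;
\item[\rm(ii)] multiplication is bounded $C^k_a\times C^k_b\to C^k_{a+b}$, $C^k_a\times H^k_b\to H^k_{a+b}$ and $H^2_a\times H^2_b\to H^2_{a+b}$.
\end{itemize}
\end{lem}

The inclusion $H^1_\mu\subseteq H^0_{\mu'}$ is compact, by Rellich's theorem on $\{t\le s\}$ and the gain of a factor $e^{(\mu-\mu')s}$ on $\{t\ge s\}$.

We quote the classical interior estimates \cite{DN}, \cite[Chapter 6]{Morrey}.

\begin{thm}\label{int}
Let $\Omega'\Subset\Omega\subseteq\R^3$ be balls, and let $P$ be a square first-order linear system on $\Omega$ whose symbol satisfies $|\sigma_P(\xi)u|\ge\theta|\xi||u|$ with $\theta>0$.
\begin{itemize}
\item[\rm(i)] If $P$ has smooth coefficients, $u\in L^2$ and $Pu\in H^k$, then $u\in H^{k+1}(\Omega')$ and $\|u\|_{H^{k+1}(\Omega')}\le c(\|Pu\|_{H^k}+\|u\|_{L^2})$.
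\item[\rm(ii)] If $P$ has $C^{k,1/2}$ coefficients and $u\in C^{k+1,1/2}$, then $\|u\|_{C^{k+1,1/2}(\Omega')}\le c(\|Pu\|_{C^{k,1/2}}+\|u\|_{C^0})$.
\end{itemize}
The constants depend only on $k$, $\theta$, the balls, and bounds for the coefficients in the stated classes.
\end{thm}

Suppose $P$ is a first-order operator on $N$ or $\R\times\Sigma$ which is uniformly elliptic, with coefficients bounded in every $C^k$. Summing (i) over the bands shows that if $v\in H^0_\mu$ and $Pv\in H^k_\mu$, then $v\in H^{k+1}_\mu$ and
\begin{equation}\label{ell}
\|v\|_{H^{k+1}_\mu}\le c\big(\|Pv\|_{H^k_\mu}+\|v\|_{H^0_\mu}\big).
\end{equation}

\section{The deformation problem}\label{s4}

\subsection{Setting up the problem}

\begin{dfn}\label{moduli}
The \emph{moduli space} $\cM(N,\lambda)$ consists of the associative 3-folds which are AC to $C$ with rate $\lambda$, and are isotopic to $N$ through immersions AC to $C$ with rate $\lambda$.
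\end{dfn}

Choose a subbundle $E\subseteq N\times\R^7$ complementary to $TN$, with $E_{(t,\sigma)}=\nu_\sigma$ on the end. It exists because $\nu_\sigma$ is complementary to $TN$ for large $t$, and the complements of a subspace form an affine space. For a section $v$ of $E$, put $N_v=(x+v)(N)$. Call $v$ \emph{small} if $\|v\|_{C^1_1}<\epsilon$, where $\epsilon>0$ is fixed by the next result.

\begin{prop}\label{graph}
There is $\epsilon>0$ such that, for small smooth $v$, the map $x+v$ is a proper embedding with tangent spaces complementary to $E$, and $N_v$ determines $v$. Moreover, $N_v$ is AC to $C$ with rate $\lambda$ if and only if $v\in C^\infty_\lambda(E)$.
\end{prop}

\begin{proof}
Since $e^{-t}(dx-d\iota)\to0$, the map $e^{-t}dx$ is uniformly injective and uniformly transverse to $E$. So is $e^{-t}d(x+v)$ if $\epsilon$ is small.

By the tubular neighbourhood theorem and dilation invariance, there is $\epsilon_0>0$ such that
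\begin{equation}\label{tube}
(t,\sigma,n)\mapsto e^t\sigma+n\quad\text{is injective on}\quad\{n\in\nu_\sigma,\ |n|<\epsilon_0e^t\}.
\end{equation}
Consider the map $(p,n)\mapsto x(p)+n$ on $\{n\in E_p,\ |n|<\epsilon e^t\}$. Far along the end it is injective by \eqref{tube}, since $x-\iota$ lies in $\nu_\sigma$ and is $o(e^t)$. Over a fixed compact set it is injective for small $\epsilon$, by the tubular neighbourhood theorem. As $|x+n|$ is comparable to $e^t$ at infinity, we can choose these two regions so that points with the same image lie in a common one. Hence the map is injective and $x+v$ is proper, which proves the first sentence.

If $v\in C^\infty_\lambda(E)$, then $\Psi+v$ satisfies Definition \ref{AC}. Conversely, if $\Psi'$ satisfies it for $N_v$, then \eqref{tube} forces $\Psi'=\Psi+v$ for large $t$, so $v\in C^\infty_\lambda(E)$.
\end{proof}

The maps $x+sv$, for $s\in[0,1]$, supply the isotopy in Definition \ref{moduli}. Near $N$, the moduli space carries the graph topology used in \cite[Proposition 4.7]{Lotay}: its members of the form $N_v$ with $v$ small make up a neighbourhood of $N$, topologised by $v\in C^\infty_\lambda(E)$. This amounts to smooth convergence on compact sets together with $C^\infty_\lambda$ convergence of the maps $\Psi$.

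\subsection{The deformation map}

\begin{dfn}
For $f_1,f_2,f_3:N\to\R^7$, define a section $T(f_1,f_2,f_3)$ of $E$ by
\begin{equation}\label{T}
\langle T(f_1,f_2,f_3),w\rangle\vol=\tfrac16\,\psi_{ijkl}\,w^l\,df_1^i\wedge df_2^j\wedge df_3^k\qquad\text{for }w\in E.
\end{equation}
Then $T$ is trilinear and symmetric, and $T(f,f,f)\vol=\pr_E(f^*\chi)$, where $\pr_E$ is orthogonal projection. In particular $T(x,x,x)=0$. The \emph{deformation map}, acting on sections of $E$, is
$$F(v)=T(x+v,x+v,x+v)=Lv+Q(v),$$
where $Lv=3T(x,x,v)$ and $Q(v)=3T(x,v,v)+T(v,v,v)$.
\end{dfn}

\begin{prop}\label{F}
\begin{itemize}\item[]
\item[\rm(i)] For small smooth $v$, the 3-fold $N_v$ is associative if and only if $F(v)=0$.
\item[\rm(ii)] $L:H^{k+1}_\mu(E)\to H^k_{\mu+2}(E)$ is bounded for all $k$ and $\mu$.
\item[\rm(iii)] $Q$ is a continuous polynomial map into $H^2_{\lambda+2}(E)$, both from $H^3_\lambda(E)$ and from $C^3_\lambda(E)$. In particular, $F:H^3_\lambda(E)\to H^2_{\lambda+2}(E)$ is smooth.
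\end{itemize}
\end{prop}

\begin{proof}
As $\psi$ is alternating, $(x+v)^*\chi$ takes values orthogonal to $TN_v$. The equation $F(v)=0$ says that these values are also orthogonal to $E$. Since $TN_v\oplus E=\R^7$, this gives (i).

The expression $T(f_1,f_2,f_3)$ is a sum of products of one first derivative of each argument, with coefficients independent of $t$ on the end. By Lemma \ref{sob}(ii), $T$ therefore loses one derivative and adds weights. Now (ii) and (iii) follow from $x\in C^\infty_1$, the inequalities $3\lambda<1+2\lambda<\lambda+2$, and Lemma \ref{sob}(i).
\end{proof}

The \emph{Dirac operator} of $N$ acts on the normal bundle $\nu(N)$ by $D=e_i\times\nabla^\perp_{e_i}$, where $e_1,e_2,e_3$ is an oriented frame of $TN$, orthonormal in $\R^7$.

\begin{prop}\label{lin}
We have
\begin{equation}\label{LD}
Lv=\frac{\vol_N}{\vol}\,\pr_E\,D(v^\perp).
\end{equation}
The operator $L$ is formally self-adjoint with respect to $\vol$, and \eqref{ell} applies to $e^{-2t}L$.
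\end{prop}

\begin{proof}
For any $v:N\to\R^7$, the vanishing of $\chi$ on $TN$ and \eqref{alg} give
\begin{equation}\label{var}
\tfrac{d}{ds}\big|_{s=0}(x+sv)^*\chi=\big(e_i\times(\partial_{e_i}v)^\perp\big)\vol_N.
\end{equation}
For tangent $v$, the left side is a Lie derivative of $x^*\chi=0$. So the right side equals $D(v^\perp)\vol_N$, which proves \eqref{LD}.

The symbol of $D$ is $\xi\times{}$, which is $|\xi|$ times an isometry. The projections $E\to\nu(N)$ and $\nu(N)\to E$ and the function $e^{-3t}\vol_N/\vol$ are bounded in every $C^k$, as are their inverses. The $e_i$ have cylindrical length comparable to $e^{-t}$. Hence $e^{-2t}L$ is uniformly elliptic, and its coefficients are bounded in every $C^k$ by \eqref{T}. Finally, \eqref{T} gives
$$\big(\langle Lv,w\rangle-\langle v,Lw\rangle\big)\vol=d\big(\tfrac12\psi_{ijkl}\,v^kw^l\,dx^i\wedge dx^j\big),$$
so self-adjointness follows from Stokes' theorem.
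\end{proof}

By the bounds just used, \eqref{LD} identifies $L:H^{k+1}_\mu(E)\to H^k_{\mu+2}(E)$ with the operator $D:H^{k+1}_\mu(\nu(N))\to H^k_{\mu-1}(\nu(N))$ of \cite{Lotay}. We may thus compute the kernel and cokernel of $D$ using $L$.

\begin{prop}\label{reg}
There is $\delta>0$ such that any zeros $v,v'$ of $F$ in the $\delta$-ball of $H^3_\lambda(E)$ are small, lie in $C^\infty_\lambda(E)$, and satisfy $\|v-v'\|_{C^k_\lambda}\le c_k\|v-v'\|_{H^0_\lambda}$ for all $k$.
\end{prop}

\begin{proof}
By Lemma \ref{sob}(i), $\|v\|_{C^{1,1/2}_1}\le c\delta$. As $T$ is trilinear, $u=e^{-n}v$ solves the equation $T(f,f,f)=0$ with $f=e^{-n}x+u$. In charts on the $n$th band, this is a system $G(y,u,\partial u)=0$, polynomial in $(u,\partial u)$, with coefficients bounded in every $C^k$ independently of $n$. For small $\delta$ it is uniformly elliptic, since its symbol is within $O(\delta)$ of that of $e^{-2n}L$. The same holds on the compact part of $N$, with $n=0$.

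Suppose $u$ is bounded in $C^{k,1/2}$, where $k\ge1$. Its difference quotients are bounded in $C^0$, and solve uniformly elliptic linear systems whose coefficients and right sides are bounded in $C^{k-1,1/2}$. By Theorem \ref{int}(ii), $u$ is bounded in $C^{k+1,1/2}$ on smaller charts. By induction, $v$ is bounded in every $C^k_1$, with bounds independent of $v$.

Now put $f=x+v$ and $f'=x+v'$. Then $w=v-v'$ solves the linear equation
$$e^{-2t}\big(T(f,f,w)+T(f,f',w)+T(f',f',w)\big)=0.$$
Its coefficients are uniformly bounded in every $C^k$, and its symbol is within $O(\delta)$ of that of $e^{-2t}L$. The estimate follows from \eqref{ell} and Lemma \ref{sob}(i). Taking $v'=0$ shows that $v\in C^\infty_\lambda(E)$.
\end{proof}

\section{The Dirac operator}\label{s5}

Formula \eqref{T} also makes sense on $\R\times\Sigma$, with $E=\nu$. The operator corresponding to $L$ on the cone is $L_\infty=3T(\iota,\iota,\cdot\,)$. On the end,
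\begin{equation}\label{diff}
L-L_\infty=3T(x-\iota,x+\iota,\cdot\,),\quad\text{which is bounded }H^{k+1}_\mu\to H^k_{\mu+\lambda+1}.
\end{equation}

\begin{dfn}
Orient $\Sigma$ so that $e_1,e_2,\sigma$ is an oriented orthonormal frame of $TC$ when $e_1,e_2$ is one of $T\Sigma$. On sections of $\nu\to\Sigma$, define
$$J=\sigma\times{},\qquad B=e_1\times\nabla^\perp_{e_2}-e_2\times\nabla^\perp_{e_1},\qquad\bar\partial_\Sigma=B+\id.$$
Thus $\dd(\mu)=\dim\Ker(B-\mu)$. Let $\cD=\{\mu\in\R:\dd(\mu)>0\}$.
\end{dfn}

\begin{lem}\label{cone}
We have $L_\infty=e^{2t}J(\partial_t-B)$. The operator $B$ is elliptic and formally self-adjoint, and $\dd(0)>0$.
\end{lem}

\begin{proof}
Formula \eqref{LD} for $C$ reads $L_\infty=e^{2t}(J\partial_t+e_1\times\nabla^\perp_{e_1}+e_2\times\nabla^\perp_{e_2})$. By \eqref{alg}, the last two terms sum to $-JB$. This proves the first claim and the ellipticity of $B$. Since $TC$ is closed under the cross product, $\langle Bv,w\rangle\vol_\Sigma=\varphi_{ijk}\,w^k\,d\sigma^i\wedge dv^j$. Hence
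$$\big(\langle v,Bw\rangle-\langle Bv,w\rangle\big)\vol_\Sigma=d\big(\varphi_{ijk}\,v^jw^k\,d\sigma^i\big),$$
and $B$ is self-adjoint. For a constant vector $b\in\R^7$, \eqref{var} on $C$ shows that $L_\infty(b^\perp)=0$. As $b^\perp$ is independent of $t$, it lies in $\Ker B$, and it is nonzero for some $b$.
\end{proof}

Therefore $e^{\mu t}s(\sigma)$ solves the Dirac equation on $C$ exactly when $\bar\partial_\Sigma s=(\mu+1)s$, so $\dd(\mu)$ has the same meaning as in \cite{Lotay}. By the spectral theorem for self-adjoint elliptic operators on a closed manifold \cite[Theorem III.5.8]{LM}, $L^2(\Sigma;\nu)$ has an orthonormal basis of smooth sections $s_j$ with $Bs_j=a_js_j$, $a_j\in\R$ and $|a_j|\to\infty$. In particular $\cD$ is closed and discrete.

Fix a smooth function $\beta(t)$ equal to $0$ for $t\le t_0+1$ and to $1$ for $t\ge t_0+2$.

\begin{prop}\label{key}
Let $k\in\N$, $\mu\notin\cD$ and $\mu<\mu'\le\mu+1-\lambda$. Let $V$ be the span of the sections $\beta e^{a_jt}s_j$ with $\mu<a_j<\mu'$. Then
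\begin{equation}\label{split}
\{v\in H^0_{\mu'}(E):Lv\in H^k_{\mu+2}(E)\}=H^{k+1}_\mu(E)\oplus V.
\end{equation}
If $V=0$, every $v$ in this space satisfies
\begin{equation}\label{est}
\|v\|_{H^{k+1}_\mu}\le c\big(\|Lv\|_{H^k_{\mu+2}}+\|v\|_{H^0_{\mu'}}\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{diff} and the choice of $\mu'$, the operator $L-L_\infty$ maps $H^{k+1}_{\mu'}$ boundedly to $H^k_{\mu+2}$ on the end. Elements of $V$ lie in $H^{k+1}_{\mu'}$ and are killed by $L_\infty$ for large $t$. So the right side of \eqref{split} is contained in the left. The sum is direct because no nonzero element of $V$ lies in $H^0_\mu$.

Let $v$ belong to the left side, and let $M$ be the bracket in \eqref{est}. By \eqref{ell}, $\|v\|_{H^{k+1}_{\mu'}}\le cM$, and hence $\|\beta L_\infty v\|_{H^k_{\mu+2}}\le cM$. Regard $\beta v$ as a section over $\R\times\Sigma$. Then
$$w=(\partial_t-B)(\beta v)=\beta'v-e^{-2t}J\beta L_\infty v\qquad\text{satisfies}\qquad\|w\|_{H^k_\mu}\le cM.$$
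Expand in the $s_j$ and take the Fourier transform in $t$. The operator $e^{-\mu t}(\partial_t-B)e^{\mu t}$ becomes multiplication by $i\tau+\mu-a_j$, whose modulus is at least $\operatorname{dist}(\mu,\cD)>0$. So there is a section $u$ over $\R\times\Sigma$ with $(\partial_t-B)u=w$ and $\|u\|_{H^0_\mu}\le cM$. By \eqref{ell}, $\|u\|_{H^{k+1}_\mu}\le cM$.

The difference $h=\beta v-u$ solves $(\partial_t-B)h=0$, so its $s_j$-component is $\gamma_je^{a_jt}$ for a constant $\gamma_j$. On $\{t\ge t_0\}$ we have $h\in H^0_{\mu'}$, so $\gamma_j=0$ unless $a_j<\mu'$. On $\{t\le t_0\}$ we have $h=-u\in H^0_\mu$, so $\gamma_j=0$ unless $a_j>\mu$. Thus $\beta h\in V$. In the decomposition
$$v=\big((1-\beta^2)v+\beta u\big)+\beta h,$$
the first term has $H^{k+1}_\mu$ norm at most $cM$, since $1-\beta^2$ has compact support in $N$. This proves both claims.
\end{proof}

Let $\cK(\mu)=\{v\in H^0_\mu(E):Lv=0\}$. By \eqref{ell}, it lies in $H^k_\mu(E)$ for every $k$.

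\begin{thm}\label{fred}
For $\mu\notin\cD$ and $k\in\N$, the operator $L:H^{k+1}_\mu(E)\to H^k_{\mu+2}(E)$ is Fredholm, with index
\begin{equation}\label{dual}
\ind(\mu)=\dim\cK(\mu)-\dim\cK(-2-\mu).
\end{equation}
If $\mu<\mu'$ both lie outside $\cD$, then
\begin{equation}\label{jump}
\ind(\mu')-\ind(\mu)=\sum_{a\in(\mu,\mu')}\dd(a).
\end{equation}
\end{thm}

\begin{proof}
First let $k=0$, and choose $\mu'$ so close to $\mu$ that $V=0$. Since $H^1_\mu\subseteq H^0_{\mu'}$ is compact, \eqref{est} shows that $L$ has finite-dimensional kernel and closed range. The spaces $\cK(\mu)$ increase with $\mu$, so they are finite-dimensional for every real $\mu$. As $L$ is formally self-adjoint, the annihilator of its range is $\cK(-2-\mu)$. So $L$ is Fredholm with index \eqref{dual}.

Now let $k$ be arbitrary, and take any $\mu'\in(\mu,\mu+1-\lambda]\setminus\cD$. By \eqref{split},
$$L:H^{k+1}_\mu(E)\oplus V\to H^k_{\mu+2}(E)$$
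is the restriction of $L:H^1_{\mu'}(E)\to H^0_{\mu'+2}(E)$ to the full preimage of a dense subspace. The two operators therefore have the same kernel, and the induced map of cokernels is injective. That map has dense image in a finite-dimensional space, so it is also surjective. Hence $L:H^{k+1}_\mu(E)\to H^k_{\mu+2}(E)$ is Fredholm with index $\ind(\mu')-\dim V$, whatever the value of $k$. This proves \eqref{dual} for all $k$, and \eqref{jump} for $\mu'-\mu\le1-\lambda$. The general case follows by subdividing the interval.
\end{proof}

\begin{cor}\label{sym}
We have $\dd(a)=\dd(-2-a)$ for all $a\in\R$, and $\ind(-1\pm\eta)=\pm\frac12\dd(-1)$ for small $\eta>0$.
\end{cor}

\begin{proof}
By \eqref{dual}, $\ind(\mu)=-\ind(-2-\mu)$ whenever both are defined. So, for small $\eta>0$, \eqref{jump} gives
$$\dd(a)=\ind(a+\eta)-\ind(a-\eta)=\ind(-2-a+\eta)-\ind(-2-a-\eta)=\dd(-2-a).$$
For $a=-1$, the first equality reads $\dd(-1)=2\ind(-1+\eta)=-2\ind(-1-\eta)$.
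\end{proof}

\section{The moduli space}\label{s6}

Assume from now on that $\lambda\notin\cD$.

\begin{dfn}
Let $X=H^3_\lambda(E)$ and $Y=H^2_{\lambda+2}(E)$. The \emph{infinitesimal deformation space} is $\cI=\cK(\lambda)$. The \emph{obstruction space} $\cO$ is a complement to $L(X)$ in $Y$. Both are finite-dimensional by Theorem \ref{fred}.
\end{dfn}

The space $C^\infty_\lambda(E)$ is not contained in $X$, so we must compare the zeros of $F$ in the two spaces.

\begin{prop}\label{same}
For $\delta$ as in Proposition \ref{reg}, the map $v\mapsto N_v$ is a homeomorphism from $Z_\delta=\{v\in X:F(v)=0,\ \|v\|_X<\delta\}$ onto a neighbourhood of $N$ in $\cM(N,\lambda)$.
\end{prop}

\begin{proof}
Let $Z=\{v\in C^\infty_\lambda(E):F(v)=0\}$, with the $C^\infty_\lambda$ topology. Apply Proposition \ref{key} with $k=2$, $\mu=\lambda$, and $\mu'$ so close to $\lambda$ that $V=0$. If $v\in Z$, then $v\in H^0_{\mu'}$, and $Lv=-Q(v)\in Y$ by Proposition \ref{F}(iii). So $v\in X$. For $v,v'\in Z$, \eqref{est} gives
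$$\|v-v'\|_X\le c\big(\|Q(v)-Q(v')\|_Y+\|v-v'\|_{C^0_\lambda}\big).$$
By Proposition \ref{F}(iii) again, the inclusion $Z\to X$ is continuous.

Conversely, Proposition \ref{reg} shows that $Z_\delta$ consists of small elements of $Z$, and that the inclusion $Z_\delta\to Z$ is continuous. Hence $Z_\delta$ is open in $Z$, and the two topologies agree on it. The result follows from Propositions \ref{graph} and \ref{F}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We make the standard Kuranishi reduction \cite[\S4.2]{DK}. Let $p:X\to\cI$ be the orthogonal projection, and define
$$\Phi:X\times\cO\to\cI\times Y,\qquad\Phi(v,w)=\big(pv,\,F(v)-w\big).$$
This map is smooth by Proposition \ref{F}(iii), and its derivative $(v,w)\mapsto(pv,Lv-w)$ at $0$ is an isomorphism. By the Inverse Function Theorem, $\Phi$ restricts to a diffeomorphism from an open neighbourhood $W\subseteq\{\|v\|_X<\delta\}\times\cO$ of $0$ onto an open neighbourhood of $0$.

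For $\xi\in\cI$ with $(\xi,0)\in\Phi(W)$, write $\Phi^{-1}(\xi,0)=(v(\xi),\pi(\xi))$. Then $\pi$ is smooth, $\pi(0)=0$ and $F(v(\xi))=\pi(\xi)$. The map $\xi\mapsto v(\xi)$ is a homeomorphism, with inverse $p$, from $\pi^{-1}(0)$ onto the open neighbourhood $\{v\in Z_\delta:(v,0)\in W\}$ of $0$ in $Z_\delta$. Proposition \ref{same} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By definition, $\dim\cI-\dim\cO=\ind(\lambda)$. Corollary \ref{sym} gives the index on either side of $-1$, and \eqref{jump} then gives \eqref{formula}. (If $\lambda=-1$, then $\dd(-1)=0$ and both sides vanish.) The bound for $\lambda\le-1$ is immediate. For $\lambda<-2$, the sum contains the term $\dd(-2)=\dd(0)$, which is positive by Lemma \ref{cone}.
\end{proof}

\section{Examples}\label{s7}

Let $N=\R^3$ be an associative plane. By \eqref{alg}, $D^2=-\sum_i\partial_i^2$ on $\R^4$-valued functions, so solutions of $Dv=0$ with sublinear growth are constant. Thus $\cK(\mu)\cong\R^4$ for $0<\mu<1$, and $\cK(\mu)=0$ for $\mu\le0$. By \eqref{dual}, the index is $4$ on $(0,1)$, $0$ on $(-2,0)$ and $-4$ on $(-3,-2)$.

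For $\lambda\in(0,1)$ we have $\cO=0$, and the moduli space near $N$ consists of the translates of $N$. The example also shows that the threshold $-2$ for strict negativity in Theorem \ref{thm2} is sharp. Non-planar examples are discussed in \cite[\S7]{Lotay}.

\end{document}
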